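\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\cell}{\operatorname{cell}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\pt}[1]{\langle #1\rangle}

\title{A dichotomy for indiscernible sequences in NTP$_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call an indiscernible sequence shuffleable if the consistency of formulas placed on its intervals does not depend on the order of the intervals. All sequences in a simple theory are shuffleable, while under NIP only indiscernible sets are. We prove that in a strong theory every indiscernible sequence is either shuffleable or increasing in a type-definable linear quasi-order on its sort. In an arbitrary NTP$_2$ theory we characterize the sequences which admit such an order. As an application, we refine the NTP$_2$-distality of Kaplan and Simon to a notion which excludes simple theories and is still distality under NIP.
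\end{abstract}

\maketitle

\section{Introduction}

The class NTP$_2$ contains the simple and the NIP theories, and one would like to separate, inside an NTP$_2$ theory, what is simple from what is ordered. Under NIP the corresponding separation starts with indiscernible sequences. Such a sequence is either an indiscernible set or is ordered by a formula, and the second case leads to the strict order property (Shelah) and even to a $\bigvee$-definable linear quasi-order (Simon \cite{SimLin}). Outside NIP this alternative is not the right one. The random tournament is simple, yet every non-constant indiscernible sequence in it is ordered by a formula. Kaplan and Simon \cite{KS} ran into this example when they proposed a definition of distality for NTP$_2$, and they left its refinement open.

We find the right alternative and prove it for strong theories. These include all theories of finite burden, such as ultraproducts of the $p$-adics \cite{Che14} and bounded PRC fields \cite{Mon}. There are three results.

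1) Place a formula on each of finitely many disjoint intervals of an indiscernible sequence $I$. We call $I$ \emph{shuffleable} if the consistency of the resulting type never depends on the order of the intervals. Our main theorem (Theorem \ref{thm:main}) says that \emph{in a strong theory, an indiscernible sequence is either shuffleable or increasing in a type-definable linear quasi-order, and not both}. The order lives on the sort of $I$, and is defined over a finite set over which $I$ is indiscernible.

2) In any NTP$_2$ theory, $I$ admits such an order as soon as its tuples parametrize a strictly increasing chain of definable sets (Theorem \ref{thm:order}). If $I$ is not shuffleable and has no such chain, then we build an inp-pattern of infinite depth from it (Theorem \ref{thm:chain}).

3) In Section \ref{sec:cons} we deduce that a strong theory is simple or has a linear order, which is interpretable if the theory is $\omega$-categorical. We also obtain the refinement of NTP$_2$-distality.

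The closest earlier result is Simon's theorem \cite{SimLin}, which assumes NIP. Chernikov \cite[Problem 3.16]{Che14} asked whether the SOP$_n$ hierarchy collapses in NTP$_2$; see \cite{Bai} for a recent account. A natural route to such statements is his dependent dividing conjecture, but its simple case, the stable forking conjecture, has been refuted \cite{FM}. Our proofs use no NIP formula. We do not know whether the main theorem holds in all NTP$_2$ theories, and in general our orders are only type-definable.

We borrow several ideas. The relation which eventually becomes the order is Simon's, and so is the idea of working inside a maximal family of mutually indiscernible sequences \cite{SimLin}. Here that family is made of dividing formulas, and it yields a chain condition in the spirit of \cite{BYC}. Lemma \ref{lem:key} adapts Hrushovski's proof that S1 ideals give stable relations \cite{Hru}. Arguments by adjacent transpositions go back to Shelah, and our way of producing TP$_2$ from arbitrary partitions is the one used in \cite[Section 4]{KS}.

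\section{Preliminaries}

We work in a monster model of a complete theory $T$ with infinite models. Variables stand for finite tuples.

\begin{defn}
An \emph{inp-pattern of depth $\kappa$} in $x$ consists of formulas $\psi_\alpha(x,y_\alpha)$, numbers $n_\alpha$ and tuples $e_{\alpha,t}$, for $\alpha<\kappa$ and $t<\omega$, such that each row $\{\psi_\alpha(x,e_{\alpha,t})\mid t<\omega\}$ is $n_\alpha$-inconsistent and each path $\{\psi_\alpha(x,e_{\alpha,\eta(\alpha)})\mid\alpha<\kappa\}$ is consistent. The theory is \emph{strong} \cite{Adl} if there is no such pattern of infinite depth. It is \emph{NTP$_2$} if there is none in which $\psi_\alpha$ and $n_\alpha$ are constant.
\end{defn}

Unless stated otherwise, sequences consist of finite tuples and are indexed by $\Qq$ or by an interval of $\Qq$, and intervals are open and nonempty. A \emph{copy} of a sequence over $C$ is a sequence with the same type over $C$, up to an isomorphism of the index orders. Thus every interval of a $C$-indiscernible sequence is a copy of it over $C$.

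Let $I=\langle a_t\mid t\in\Qq\rangle$. For a finite $\bar s\subseteq\Qq$, $a_{\bar s}$ is the corresponding increasing tuple, and $\bar s<\bar t$ means $\max\bar s<\min\bar t$. For $J\subseteq\Qq$ and a formula $\theta(x,\bar y)$ we put
\[
\theta(x,I_J)=\{\theta(x,a_{\bar s})\mid \bar s\subseteq J\text{ of the appropriate size}\}.
\]
So $\neg\theta(x,I_J)$ is the set of negations of these formulas. To \emph{extract} is to replace a family of sequences, by Ramsey and compactness, by mutually indiscernible ones which satisfy every formula that held of all increasing tuples.

Recall that $T$ has \emph{SOP$_3$} if some formula $Q(x,y)$ holds of all increasing pairs of an infinite sequence while $Q(x,y)\wedge Q(y,z)\wedge Q(z,x)$ is inconsistent. The next fact is needed only in Section \ref{sec:cons}.

\begin{fact}\label{fact:sop3}
An NTP$_2$ theory which is not simple has SOP$_3$. Indeed it has TP$_1$ \cite[III.7.11]{She}, hence SOP$_2$ \cite{KK}, and SOP$_2$ implies SOP$_3$ \cite{Che26}.
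\end{fact}

\section{On shuffling, ladders and chains}

In this section $I=\langle a_t\mid t\in\Qq\rangle$ is indiscernible.

\begin{defn}
The sequence $I$ is \emph{shuffleable} if for all formulas $\theta_1(x,\bar y_1),\dots,\theta_n(x,\bar y_n)$ over $\emptyset$, the consistency of
\[
\theta_1(x,I_{J_1})\cup\dots\cup\theta_n(x,I_{J_n})
\]
does not depend on the choice of the pairwise disjoint intervals $J_1,\dots,J_n$.
\end{defn}

A relation $\prec$ is \emph{cotransitive} if $x\prec z$ implies that $x\prec y$ or $y\prec z$ for every $y$. A \emph{linear quasi-order} is, for us, an asymmetric cotransitive relation. Incomparability is then an equivalence relation, and the quotient by it is linearly ordered.

\begin{defn}
The sequence $I$ is \emph{linearly ordered} if there are a finite set $B$, over which $I$ is indiscernible, and a $B$-type-definable linear quasi-order $\prec$ on the sort of $I$ such that $a_s\prec a_t$ for all $s<t$.
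\end{defn}

The following is our main theorem.

\begin{thm}\label{thm:main}
Suppose that $T$ is strong. Then every indiscernible sequence is either shuffleable or linearly ordered, and not both.
\end{thm}

The proof passes through two intermediate notions.

\begin{defn}
A \emph{ladder} on $I$ is a pair of formulas $U(x,\bar y)$, $L(x,\bar y)$ over a finite set $B$, over which $I$ is indiscernible, such that:
\begin{enumerate}
\item $L(x,a_{\bar s})\wedge U(x,a_{\bar t})$ is inconsistent whenever $\bar s<\bar t$;
\item $\pos_s(x)=U(x,I_{<s})\cup L(x,I_{>s})$ is consistent for some (equivalently, every) $s$.
\end{enumerate}
A realization of $\pos_s$ is \emph{at position $s$}. A formula $\varphi$ is a \emph{chain} on $I$ if $(\neg\varphi,\varphi)$ is a ladder, that is, if $\varphi(x,a_{\bar s})$ defines a proper subset of $\varphi(x,a_{\bar t})$ whenever $\bar s<\bar t$.
\end{defn}

Being shuffleable, being linearly ordered, and having a ladder or a chain depend only on the type of $I$. So to verify one of them we may replace $I$ by a copy, in particular by an interval.

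\begin{prop}\label{prop:easy}
\begin{enumerate}
\item If $I$ is linearly ordered then it has a chain.
\item If $I$ is not shuffleable then it has a ladder.
\item If $T$ is NTP$_2$ and $I$ has a ladder then $I$ is not shuffleable.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By compactness, $x\prec y$ implies some asymmetric formula $\varphi(x,y)$ over $B$. Suppose that $s<t$ and $\varphi(b,a_s)$ holds. Then $a_s\not\prec b$, so $b\prec a_t$ by cotransitivity, and $\varphi(b,a_t)$ holds. The element $a_s$ shows that the inclusion is proper.

(2) There are $J_1<\dots<J_n$ and $i$ such that $\bigcup_m\theta_m(x,I_{J_m})$ is consistent, but becomes inconsistent when $\theta_i$ and $\theta_{i+1}$ are exchanged. Write a finite inconsistent part as $\chi(x)\wedge L(x,a_{\bar s})\wedge U(x,a_{\bar t})$. Here $\bar s\subseteq J_i$ and $\bar t\subseteq J_{i+1}$ have the same size, $L$ is a conjunction of instances of $\theta_{i+1}$, $U$ is a conjunction of instances of $\theta_i$, and $\chi$ comes from the other intervals. Then $(U\wedge\chi,L)$ is a ladder on the convex hull of $J_i\cup J_{i+1}$.

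(3) Let
\[
D(\bar y;b,\bar c)=U(b,\bar y)\wedge\neg\exists x\,(L(x,\bar c)\wedge U(x,\bar y)).
\]
Fix $n$. Choose $\bar s_0<J_0<t_0<\bar s_1<J_1<t_1<\cdots$, take $b_m$ at position $t_m$, and put $D_m=D(\bar y;b_m,a_{\bar s_m})$ for $m<n$. Every increasing tuple from $I_{J_m}$ satisfies $D_m$. If $m<m'$ then $L(b_m,a_{\bar s_{m'}})$ holds, so $D_m$ and $D_{m'}$ are disjoint. Let $\theta_m(w,\bar y)$ say that $w$ is a tuple of parameters for $n$ pairwise disjoint instances of $D$, and that $\bar y$ lies in the $m$'th one.

Take disjoint intervals $J_\eta$ for $\eta:n\to n$, and an increasing tuple $\bar c_\eta$ from each $I_{J_\eta}$. For $i<n$, the set $\bigcup_\eta\theta_{\eta(i)}(w,I_{J_\eta})$ is consistent if the intervals are sorted according to $\eta(i)$. If $I$ is shuffleable, it is therefore consistent as it stands. This gives $n$ rows of $n$ pairwise disjoint instances of $D$ such that $\bar c_\eta$ realizes the path $\eta$. As $n$ is arbitrary, this contradicts NTP$_2$.
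\end{proof}

Theorem \ref{thm:main} follows from Proposition \ref{prop:easy} and the next two theorems, which are proved in Sections \ref{sec:chain} and \ref{sec:order}.

\begin{thm}\label{thm:chain}
Suppose that $T$ is NTP$_2$. If $I$ has a ladder but no chain, then $T$ is not strong.
\end{thm}

\begin{thm}\label{thm:order}
Suppose that $T$ is NTP$_2$. Then $I$ is linearly ordered iff it has a chain.
\end{thm}

\begin{example}
Theorem \ref{thm:order} fails in the generic partial order. Let $I$ be an increasing indiscernible sequence of singletons, so $x<y$ is a chain on it. Suppose that $\prec$ and $B$ linearly order $I$. There is $c\equiv_Ba_0$ which is $<$-incomparable with $a_0$ and $a_1$. By quantifier elimination $a_ic\equiv_Bca_i$, so neither $a_0\prec c$ nor $c\prec a_1$. This contradicts cotransitivity.
\end{example}

\section{On maximal frames}\label{sec:frames}

Until the end of Section \ref{sec:order}, $T$ is NTP$_2$ and $(U,L)$ is a ladder on $I$ over $B$.

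\begin{defn}
A \emph{frame} of length $\mu$ consists of a copy $K=\langle k_t\mid t\in\Qq\rangle$ of $I$ over $B$, \emph{rows} $R_\alpha=\langle r_{\alpha,t}\mid t\in\Qq\rangle$, and formulas $\psi_\alpha(x,z_{\le\alpha})$ over $B$, for $\alpha<\mu$, with the properties below. Positions refer to $K$. For $v\in\Qq^\mu$ we write $r_v=\langle r_{\alpha,v(\alpha)}\mid\alpha<\mu\rangle$ and $\cell_v(x)=\{\psi_\alpha(x,r_v{\restriction}(\alpha+1))\mid\alpha<\mu\}$.
\begin{enumerate}
\item $K$ and the rows are mutually indiscernible over $B$.
\item $\pos_0\cup\cell_0$ is consistent.
\item For each $\alpha<\mu$ the following set is inconsistent:
\[
\pos_0(x)\cup\{\psi_\beta(x,r_0{\restriction}(\beta+1))\mid\beta<\alpha\}\cup\{\psi_\alpha(x,r_0{\restriction}\alpha,r_{\alpha,t})\mid t\in\Qq\}.
\]
\end{enumerate}
A frame is \emph{maximal} if no row can be added at its end.
\end{defn}

Each $\psi_\alpha$ uses only finitely many of its variables. By (1), $\pos_s\cup\cell_v$ is consistent for all $s$ and $v$. A copy over $B$ of a maximal frame is maximal. This applies in particular when $K$ and all rows are restricted to intervals.

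\begin{lem}
There is a maximal frame.
\end{lem}

\begin{proof}
The sequence $I$ is a frame of length $0$, and an increasing union of frames is a frame. So it is enough to rule out a frame of length $|T|^+$. In such a frame, for each $\alpha$ there are a finite $F_\alpha\subseteq\alpha$, a number $n_\alpha$, and a consequence $\chi_\alpha(x)$ of $\pos_0\cup\cell_0$ over $BK\cup r_0{\restriction}F_\alpha$, such that $\psi_\alpha$ uses only the rows in $F_\alpha\cup\{\alpha\}$ and
\[
\{\chi_\alpha(x)\wedge\psi_\alpha(x,r_0{\restriction}F_\alpha,r_{\alpha,t})\mid t\in\Qq\}
\]
is $n_\alpha$-inconsistent. By Fodor's lemma and pigeonhole, $F_\alpha$, $n_\alpha$, $\chi_\alpha$ and $\psi_\alpha$ are constant on an infinite set. By (1) and (2), all paths through the corresponding rows are consistent. This contradicts NTP$_2$.
\end{proof}

We fix a maximal frame, of length $\mu$. Its maximality is used only through the following chain condition.

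\begin{lem}\label{lem:cc}
Let $(K,R)$ be a copy of the maximal frame. Suppose that $\langle e_t\mid t\in\Qq\rangle$, $K$ and the rows are mutually indiscernible over $B$. If $\theta(x,r_v,e_0)$ is consistent with $\pos_s\cup\cell_v$, then so is $\{\theta(x,r_v,e_t)\mid t\in\Qq\}$.
\end{lem}

\begin{proof}
We may assume that $s=0$ and $v=0$. If the conclusion fails, then $\langle e_t\rangle$ and $\theta$ can be added to the frame.
\end{proof}

\section{From ladders to chains}\label{sec:chain}

In this section we prove Theorem \ref{thm:chain}. Let $n$ be the number of elements of $I$ which occur in an instance of $U$ or $L$, and let $z$ be a variable for $n$-tuples from the sort of $I$.

A \emph{level} is a pair $\Delta=(m,\chi)$, where $m\ge n$ and $\chi(x,r_v)$ is a finite conjunction from $\cell_v$, viewed uniformly in $v$. If $\bar t$ has size $2m$, with lower half $\bar t'$ and upper half $\bar t''$, let $\tau(x,k_{\bar t})$ be the conjunction of $U(x,K_{\bar t'})\cup L(x,K_{\bar t''})$, and let
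\[
\beta_\Delta(z;k_{\bar t},r_v)=\exists x\,\bigl(L(x,z)\wedge\tau(x,k_{\bar t})\wedge\chi(x,r_v)\bigr).
\]
Write $\Delta\le\Delta'$ if $m\le m'$ and $\chi'$ contains the conjuncts of $\chi$. Then $\beta_{\Delta'}$ implies $\beta_\Delta$ on the middle $2m$ indices.

Let $J\subseteq\Qq$ and $W=\prod_{\alpha<\mu}W_\alpha\subseteq\Qq^\mu$. We say that $W$ has \emph{size} $M$ if every $W_\alpha$ does. A tuple $d$ is \emph{$\Delta$-full} on $(J,W)$ if $\beta_\Delta(d;k_{\bar t},r_v)$ holds for all $\bar t\subseteq J$ and $v\in W$. It is \emph{$\Delta$-empty} if this formula fails for all of them, and \emph{full} if it is $\Delta$-full for every $\Delta$. We omit $W$ when $W=\Qq^\mu$. A level involves only finitely many rows, so for $J$ and $W$ of finite size, being $\Delta$-full or $\Delta$-empty is expressed by a formula. Note that $\Delta$-empty implies $\Delta'$-empty when $\Delta\le\Delta'$.

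\begin{lem}\label{lem:key}
For every $\Delta$ there are $\Delta'\ge\Delta$ and $M<\omega$ with the following property. If $J_0<J<J_1$ and $W$ all have size $M$, then no $d$ is $\Delta'$-full on $(J,W)$ and $\Delta$-empty on $(J_0\cup J_1,W)$.
\end{lem}

\begin{proof}
Suppose not. By mutual indiscernibility a counterexample can be moved to any $J_0<J<J_1$ and $W$ of its size. An instance of $\beta_{\Delta''}$ follows from an instance of $\beta_{\Delta'}$, for $\Delta'\geq\Delta''$, obtained by adding indices on both sides. So by compactness there is $d$ which is full on $(-1,1)$ and $\Delta$-empty on $\Qq\setminus[-1,1]$.

Let $\Delta=(m,\chi)$ and $H=(-\frac12,\frac12)$. Choose sets $\bar t_j$ of size $2m$, for $j<\omega$, whose halves satisfy
\[
\bar t'_{j+1}<\bar t'_j<-\tfrac12,\qquad \tfrac12<\bar t''_j<\bar t''_{j+1}.
\]
For each $j$, some order automorphism fixing $H$ pointwise sends $\bar t_j$ into $(-1,1)$ and every later $\bar t_{j'}$ outside $[-1,1]$. Hence there is a conjugate $d_j$ of $d$ such that:
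\begin{itemize}
\item $L(x,d_j)\wedge\tau(x,k_{\bar t_j})$ is consistent with $\pos_s\cup\cell_v$ for all $s\in H$ and all $v$, where positions are taken in $K_H$;
\item $L(x,d_j)\wedge\tau(x,k_{\bar t_{j'}})\wedge\chi(x,r_v)$ is inconsistent for all $j'>j$ and all $v$.
\end{itemize}
Extract from $\langle d_jk_{\bar t_j}\mid j<\omega\rangle$, $K_H$ and the rows. Both properties survive, and we still have a copy of the frame. By the first property and Lemma \ref{lem:cc}, the formulas $L(x,d_j)\wedge\tau(x,k_{\bar t_j})$ are jointly consistent with a cell. This contradicts the second property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
Assume that $I$ has no chain. We construct levels $\Delta_l$ and formulas $\Phi_l$, for $l<\omega$, such that the following holds.
\begin{itemize}
\item[$(\star)_l$] There are a copy $(K,R)$ of the frame and sequences $\langle e_{i,t}\mid t\in\Qq\rangle$ for $i<l$, such that each $\{\Phi_i(z,e_{i,t})\mid t\in\Qq\}$ is $2$-inconsistent. Moreover, for all $\eta\in\Qq^l$ and $s\in\Qq$, some $d$ satisfies $\bigwedge_{i<l}\Phi_i(z,e_{i,\eta(i)})$, is full on $(-\infty,s)$, and is $\Delta_l$-empty on $(s,\infty)$.
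\end{itemize}
By compactness, the $\Phi_i$ then give an inp-pattern of depth $\omega$ in $z$.

Let $\Delta_0=(n,x=x)$. A tuple $k_{\bar s}$ is full to the left of $\bar s$, since $L(x,k_{\bar s})$ belongs to $\pos_t$ for $t<\bar s$. It is $\Delta_0$-empty to the right of $\bar s$ by the definition of a ladder. By compactness, $(\star)_0$ holds.

Assume $(\star)_l$. After extracting, all the sequences in it are mutually indiscernible over $B$. Put $\Delta=\Delta_l$, and let $\Delta'=(m',\chi')$ and $M$ be given by Lemma \ref{lem:key}. Let $q(z)$ say that $\bigwedge_{i<l}\Phi_i(z,e_{i,0})$ holds and that $z$ is full on $(-\infty,-1)$ and $\Delta$-empty on $(1,\infty)$.

\begin{claim}\label{claim:swap}
For every $M'\ge\max(M,2m')$ there are $d\models q$, sets $J'<J''$ in $(-1,1)$, and $W',W''$, all of size $M'$, such that $d$ is $\Delta'$-empty on $(J',W')$ and $\Delta'$-full on $(J'',W'')$.
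\end{claim}

\begin{proof}[Proof of Claim]
By the product Ramsey theorem \cite{GRS} there is $M''$ such that, for $J$ and $W$ of size $M''$, every tuple is $\Delta'$-full or $\Delta'$-empty on some sub-pair of $(J,W)$ of size $M'$. Fix $W$ of size $M''$. Let $\delta(z,k_J)$ say that $z$ is $\Delta'$-full on such a sub-pair. The sequence $K_{(-1,1)}$ is indiscernible over the parameters of $q$ and the remaining parameters of $\delta$.

Take $J_1<J_2$ of size $M''$ in $(-1,1)$. By $(\star)_l$, the type $q$ is consistent with $\delta(z,k_{J_1})\wedge\neg\delta(z,k_{J_2})$. Suppose that it is inconsistent with $\neg\delta(z,k_{J_1})\wedge\delta(z,k_{J_2})$. Then so is some finite conjunction $q_0$ from $q$, and $q_0(z)\wedge\neg\delta(z,\bar y)$ is a chain on $K_{(-1,1)}$. This is excluded, so some $d\models q$ satisfies $\neg\delta(z,k_{J_1})\wedge\delta(z,k_{J_2})$. This $d$ is as required.
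\end{proof}

Let $\Delta_{l+1}=\Delta'$. For $J<J_0<J_1$ and $W$ of size $M$, let $\Phi_l(z;k_J,k_{J_0},k_{J_1},r_W)$ say that $z$ is $\Delta'$-full on $(J,W)$ and $\Delta$-empty on $(J_0\cup J_1,W)$.

We check that $(\star)_{l+1}$ is finitely satisfiable. Take $M'$ large, apply the claim, and fix $W\subseteq W''$ of size $M$. Choose a set $F$ of size $M'$ and sets of size $M$ such that
\[
F<J^1<J_0^1<J^2<J_0^2<\dots<J^{M'}<J_0^{M'}<J_1.
\]
Put $e_{l,t}=(k_{J^t},k_{J_0^t},k_{J_1},r_W)$. For $t<t'$ we have $J_0^t<J^{t'}<J_1$, so the formulas $\Phi_l(z,e_{l,t})$ are pairwise inconsistent by Lemma \ref{lem:key}.

Given $s\in F$ and $t\le M'$, there is an order-preserving map which sends $F_{<s}$ into $(-\infty,-1)$, $F_{>s}$ into $J'$, $J^t$ into $J''$, and $J_0^t\cup J_1$ into $(1,\infty)$. So, for every $\eta$, mutual indiscernibility gives a conjugate of $d$ which satisfies $\bigwedge_{i<l}\Phi_i(z,e_{i,\eta(i)})$ and $\Phi_l(z,e_{l,t})$, is full on $F_{<s}$, and is $\Delta'$-empty on $(F_{>s},W')$. The restrictions of $K$ to $F$ and of the rows to $W'$ form an arbitrarily large finite part of a copy of the frame. By compactness, $(\star)_{l+1}$ holds.
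\end{proof}

\section{From chains to linear orders}\label{sec:order}

In this section we prove Theorem \ref{thm:order}. One direction is Proposition \ref{prop:easy}(1), so assume that the ladder is $(\neg\varphi,\varphi)$ for a chain $\varphi$. Note that $\pos_s$ is now implied by its restriction to any interval around $s$.

\subsection{Comparing points}

Let $K$ be a copy of $I$ over $B$ which is indiscernible over $C\supseteq B$. Write $b\prec_Cc$ if there is a copy $K'$ of $K$ over $C$ such that $\varphi(b,\bar k)\wedge\neg\varphi(c,\bar k)$ holds for all increasing tuples $\bar k$ from $K'$. Write $b\preceq_Cc$ for $c\not\prec_Cb$.

The relation $\prec_C$ is irreflexive and type-definable over $C$, and it does not change when $K$ is restricted to an interval. It is the intersection of the relations $\prec_{C_0}$ for finite $C_0$ with $B\subseteq C_0\subseteq C$. It is also cotransitive: for any $b'$, either $\varphi(b',\bar k)$ fails throughout $K'$, or it holds throughout a final segment of $K'$. Hence $\preceq_C$ is transitive, and it grows with $C$. What we have to achieve is asymmetry of $\prec_C$ on a suitable set. The first step is to find a single pair which cannot be reversed.

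\begin{lem}\label{lem:sort}
There is $N<\omega$ with the following property. Suppose that $K$ is indiscernible over $C$ and that $b_1,\dots,b_N$ are at distinct positions in $K$. Then there are a copy $K'$ of $K$ over $C$, indices $i\ne j$, and $p<s<t<q$, such that $b_i,b_j$ are at positions $s,t$ in $K'$ and $b_i\preceq_{C'}b_j$. Here $C'=C\cup K'_{\le p}\cup K'_{\ge q}$, and $\preceq_{C'}$ refers to $K'_{(p,q)}$.
\end{lem}

\begin{proof}
By NTP$_2$ there is $n$ such that the formula $\neg\varphi(x,\bar y)\wedge\varphi(x,\bar y')$ has no $n\times n$ array with $2$-inconsistent rows and consistent paths. Let $N=n^n$, and suppose that the conclusion fails.

Suppose that the points are at distinct positions in a copy $K'$, with $b_i,b_j$ at consecutive positions $s<t$. Choose $p<s$ and $q>t$ such that $[p,q]$ contains no other position. By assumption $b_j\prec_{C'}b_i$. Replace $K'_{(p,q)}$ by a copy over $C'$ which witnesses this. The result is a copy of $K$ over $C$ in which $b_j$ is at position $p$, $b_i$ is at position $q$, and the other points have not moved. By repeating this, the points can be put in any order.

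Now index the points by the functions $\eta:n\to n$. For $i<n$, take a copy in which they are sorted according to $\eta(i)$. Differences of members of the chain give $n$ disjoint sets, the $m$'th containing all points with $\eta(i)=m$. These rows contradict the choice of $n$.
\end{proof}

\subsection{Systems}

We shall use several copies of the maximal frame with the same $K$. Let $V$ be a finite set of \emph{vertices}, and for $i\in V$ let $\Lambda_i$ be a copy of $\mu$. Put
\[
\Lambda=\{0\}\sqcup\bigsqcup_{i\in V}\Lambda_i,\qquad X=\Qq^\Lambda,\qquad G=\Aut(\Qq,<)^\Lambda.
\]
Elements of $\Lambda$ are \emph{directions}. For $t\in\Qq$, let $\pt t\in X$ have value $t$ in direction $0$ and value $0$ elsewhere.

\begin{defn}
A \emph{presystem} consists of a sequence $K$, rows $\langle r_{\lambda,t}\mid t\in\Qq\rangle$ for $\lambda\ne0$, and points $b^i_u$ for $i\in V$ and $u\in X$, such that for each $i$:
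\begin{enumerate}
\item $K$ with the rows in $\Lambda_i$ is a copy over $B$ of the maximal frame. We write $r^i_u=\langle r_{\lambda,u(\lambda)}\mid\lambda\in\Lambda_i\rangle$, and $\cell^i_u$ for the corresponding cell.
\item $b^i_u$ depends only on $u{\restriction}(\{0\}\cup\Lambda_i)$, and realizes $\pi^i_u=\pos_{u(0)}\cup\cell^i_u$.
\end{enumerate}
It is a \emph{system over $A\supseteq B$} if every $g\in G$, acting on the indices, induces an elementary map over $A$.
\end{defn}

The element $k_t$ has index $t$ in direction $0$, the element $r_{\lambda,t}$ has index $t$ in direction $\lambda$, and $b^i_u$ has index $u(\lambda)$ in each direction $\lambda\in\{0\}\cup\Lambda_i$.

\begin{lem}\label{lem:model}
Given a presystem and $A\supseteq B$, there is a system over $A$ with the following property. If a formula over $A$ holds in the presystem on an entire $G$-orbit of index tuples, then it holds on that orbit in the system.
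\end{lem}

\begin{proof}
Let $e_u$ enumerate $k_{u(0)}$ and all $r^i_u,b^i_u$. The orbit of a finite tuple from $X$ is given by its order type in each direction. Fix a finite $F\subseteq X$ and finitely many formulas. The directions induce only finitely many quasi-orders on $F$, and we partition $\Lambda$ accordingly. The functions which are constant on the classes form a finite power of $\Qq$, and it contains a conjugate of $F$. By the product Ramsey theorem, it contains a conjugate on which the truth values of the given formulas depend only on order types. Now apply compactness to $\langle e_u\mid u\in X\rangle$. Conditions (1) and (2) are of the kind that is preserved.
\end{proof}

A formula $\theta(x)$ is \emph{clear of $(i,w)$}, for $i\in V$ and $w\in X$, if it has the form $\theta(x,r^i_w,d)$ over $A$, where $d$ is a finite tuple from the system and no index of $d$ in a direction $\lambda\in\{0\}\cup\Lambda_i$ equals $w(\lambda)$. The \emph{indices} of $\theta$ are then those of $d$.

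\begin{lem}\label{lem:move}
In a system, let $\theta(x)$ be clear of $(i,w)$ and consistent with $\pi^i_w$. For some directions $\lambda\notin\Lambda_i$, let $H_\lambda$ be an interval, with $w(0)\notin H_0$. For the other directions let $H_\lambda=\emptyset$. Let $S_\lambda$ be the set of indices of $\theta$ in direction $\lambda$ which lie in $H_\lambda$. Suppose that $F\subseteq G$ is such that, for all $g,h\in F$ and all $\lambda$:
\begin{itemize}
\item $g_\lambda$ is the identity outside $H_\lambda$;
\item $g_\lambda(S_\lambda)$ and $h_\lambda(S_\lambda)$ are equal, or one lies entirely below the other.
\end{itemize}
Then $\pi^i_w\cup\{g\theta\mid g\in F\}$ is consistent.
\end{lem}

\begin{proof}
We may assume that $F$ is finite. Each direction with $S_\lambda\neq\emptyset$ quasi-orders $F$. Partition these directions into finitely many classes according to this quasi-order.

Suppose first that there is one class. Extend the list of images of the $S_\lambda$ to a family $\langle h_t\mid t\in\Qq\rangle$ in $G$, such that the sets $h_{t,\lambda}(S_\lambda)$ increase with $t$ and stay in a closed subinterval of $H_\lambda$. Restrict $K$ and the rows in $\Lambda_i$ to small intervals around the coordinates of $w$ which avoid these subintervals and the indices of $d$. The restricted sequences and $\langle h_td\mid t\in\Qq\rangle$ are mutually indiscernible over $A$. Each $h_t$ fixes $\pi^i_w$, and the restriction does not change the set defined by $\pi^i_w$. So Lemma \ref{lem:cc} applies, after adding to each $h_td$ the parameters from $A$.

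In general, apply this case to the first class, and let $\theta_1$ be the resulting conjunction. It is clear of $(i,w)$, and has the same indices as $\theta$ in the remaining classes. Continue with $\theta_1$ and the second class, and so on. The final conjunction implies every $g\theta$ with $g\in F$.
\end{proof}

\subsection{Paths}

For distinct vertices $i,j$ of a system over $A$, write $i\to j$ if
\[
b^i_u\preceq_{Ar^i_ur^j_v}b^j_v\quad\text{whenever }u(0)<v(0).
\]
As $\preceq$ is the complement of a type-definable relation, this has a \emph{witness}. By this we mean a formula $\rho_{uv}(x,x')=\rho(x,x',r^i_u,r^j_v)$, with $\rho$ over $A$, which implies $x\preceq_{Ar^i_ur^j_v}x'$ for all $u,v$, and holds of $(b^i_u,b^j_v)$ when $u(0)<v(0)$. A witness remains one if we restrict all directions to intervals and enlarge $A$, as long as the result is a system.

\begin{prop}\label{prop:path}
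For every $n$ there is a system, over some set, with distinct vertices $i_0\to i_1\to\dots\to i_n$.
\end{prop}

\begin{proof}
For $n=0$, choose realizations of the types $\pi_u$ and apply Lemma \ref{lem:model}.

Suppose that we have such a system over $A$. Let $N$ be as in Lemma \ref{lem:sort}. List the system $N$ times, with the same $K$ and disjoint sets of vertices, and apply Lemma \ref{lem:model}. We get a system over $A$ with $N$ disjoint paths of length $n$. Let $l_m\to j_m$ be the last edge of the $m$'th path, with witness $\rho$. If $n=0$, ignore all mention of $l_m$ and $\rho$.

Let $C$ consist of $A$, all rows, and the points $b^{l_m}_{\pt{-1}}$. Apply Lemma \ref{lem:sort} to $K_{>-1}$ and the points $b^{j_m}_{\pt m}$, for $1\le m\le N$. Then move the resulting copy back to $K_{>-1}$ by an automorphism over $C$. We obtain the last edge $l\to i$ of one path, the last vertex $j$ of another, numbers $-1<p<s<t<q$, and points $a,c$ such that
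\[
a\models\pi^i_{\pt s},\qquad \rho_{\pt{-1}\pt s}(b^l_{\pt{-1}},a),\qquad c\models\pi^j_{\pt t},
\]
and $a\preceq c$ over $C\cup K_{(-1,p]}\cup K_{\ge q}$.

The last relation already holds over a finite subset. So there are a finite tuple $d$ from the system and a formula $\sigma_{uv}(x,x')=\sigma(x,x',r^i_u,r^j_v,d)$, with $\sigma$ over $A$, such that $\sigma_{\pt s\pt t}$ holds of $(a,c)$ and implies $x\preceq x'$ over $Adr^i_{\pt s}r^j_{\pt t}$. The indices of $d$ in direction $0$ lie outside $(p,q)$. We may arrange that its indices in $\Lambda_i\cup\Lambda_j$ are nonzero.

Define $Y=\prod_\lambda Y_\lambda$ as follows. Let $Y_0=(p,q)$. For $\lambda\in\Lambda_i\cup\Lambda_j$, let $Y_\lambda$ be an interval around $0$ which avoids the indices of $d$. For the other $\lambda$, let $Y_\lambda$ be a final segment above $0$ and above the indices of $d$. The restriction to $Y$ is a system over $A'=Ad$. By invariance, $\sigma_{uv}$ implies $x\preceq_{A'r^i_ur^j_v}x'$ for all $u,v\in Y$. We now replace the points of $i$ and $j$ so that $\sigma$ witnesses a new edge.

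\begin{claim}\label{claim:first}
For each $w\in Y$, the following formulas are jointly consistent with $\pi^i_w(x)$:
\begin{enumerate}
\item $\rho_{uw}(b^l_u,x)$, for $u\in Y$ with $u(0)<w(0)$;
\item $\exists x'\,(\sigma_{wv}(x,x')\wedge\chi(x'))$, for $v\in Y$ with $w(0)<v(0)$ and $\chi$ a finite conjunction from $\pi^j_v$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim]
We work in the unrestricted system over $A$. The elements of $G$ supported in $Y$ fix $A'$ and act transitively on $Y$. So we may assume that $w$ agrees with $\pt s$ on $\{0\}\cup\Lambda_i$.

Fix finitely many of the formulas. There is a finite conjunction $\chi_0$ of cell formulas such that each relevant $\chi$ follows from $\neg\varphi(x',k_{\bar t'})\wedge\varphi(x',k_{\bar t''})\wedge\chi_0(x',r^j_v)$, for any $\bar t'<v(0)<\bar t''$ close enough to $v(0)$. Choose $s<\bar t'<t<\bar t''<q$, and let $\theta(x)$ be
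\[
\rho_{\pt{-1}\pt s}(b^l_{\pt{-1}},x)\wedge\exists x'\bigl(\sigma_{\pt s\pt t}(x,x')\wedge\neg\varphi(x',k_{\bar t'})\wedge\varphi(x',k_{\bar t''})\wedge\chi_0(x',r^j_{\pt t})\bigr).
\]
This formula is clear of $(i,w)$ and holds of $a$.

Apply Lemma \ref{lem:move} with $H_0=(s,q)$ and $H_\lambda=Y_\lambda$ for $\lambda\in\Lambda_j$. Here $S_0=\bar t'\cup\bar t''$ and $S_\lambda\subseteq\{0\}$. For each relevant $v$, move $t$ to $v(0)$, move $S_0$ into a small neighborhood of $v(0)$, and move $0$ to $v(\lambda)$ for $\lambda\in\Lambda_j$. Use the same move in direction $0$ for equal values of $v(0)$, and disjoint neighborhoods for different values. These moves fix $d$ and the first conjunct of $\theta$. We get a formula $\theta_1$, clear of $(i,w)$ and consistent with $\pi^i_w$, which implies that conjunct and the chosen formulas of kind (2).

Apply Lemma \ref{lem:move} to $\theta_1$, with $H_0=(-\infty,s)$ and $H_\lambda=\Qq$ for $\lambda\in\Lambda_l$. In each of these directions $S_\lambda$ lies below $Y_\lambda$. Let $F$ consist of the identity and, for each relevant $u$, an element which sends $\pt{-1}$ to $u$ in these directions and sends each $S_\lambda$ into a small neighborhood of $u(\lambda)$. Choose the neighborhoods and the moves as before. The identity keeps $\theta_1$, and the other elements give the chosen formulas of kind (1).
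\end{proof}

Restrict to $Y$, and keep only $j$ and the vertices of the path ending in $i$. Replace each $b^i_w$ by a realization of the type in Claim \ref{claim:first}, which depends only on $w{\restriction}(\{0\}\cup\Lambda_i)$. Apply Lemma \ref{lem:model} over $A'$. In the new system the path ending in $i$ is still present, by (1). By (2), the formula $\sigma_{uw}(b^i_u,x')$ is consistent with $\pi^j_w(x')$ whenever $u(0)<w(0)$.

This formula is clear of $(j,w)$, and has at most one index in each direction, since $d$ now belongs to the base. Apply Lemma \ref{lem:move} with $H_0$ the part of $Y_0$ below $w(0)$, and $H_\lambda=Y_\lambda$ for $\lambda\in\Lambda_i$. It shows that
\[
\pi^j_w(x')\cup\{\sigma_{uw}(b^i_u,x')\mid u(0)<w(0)\}
\]
is consistent. Replace $b^j_w$ by a realization and apply Lemma \ref{lem:model} once more. Now $\sigma$ witnesses $i\to j$, and we have a path of length $n+1$.
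\end{proof}

\subsection{The order}

Take a system over $A$ with a path $1\to2\to3\to4$. Let $\rho$ and $\rho'$ witness the first and last edges. We use them only at indices of the form $\pt t$, where their row parameters do not depend on $t$, so we drop the subscripts. Let $C$ consist of $A$, all rows, the $k_t$ with $|t|>1$, and the points $b^2_{\pt2}$ and $b^3_{\pt{-2}}$. Let $\prec$ be $\prec_C$, with respect to $K_{(-1,1)}$. Define partial types over $C$ by
\begin{align*}
P(x)&=\neg\varphi(x,K_{<-1})\cup\varphi(x,K_{>1}),\\
P_1(x)&=P(x)\cup\cell^1_{\pt0}(x)\cup\{\rho(x,b^2_{\pt2})\},\\
P_4(x)&=P(x)\cup\cell^4_{\pt0}(x)\cup\{\rho'(b^3_{\pt{-2}},x)\}.
\end{align*}
For $|t|<1$ we have $b^1_{\pt t}\models P_1$ and $b^4_{\pt t}\models P_4$.

\begin{lem}\label{lem:bip}
There are no $b\models P_1$ and $c\models P_4$ with both $b\prec c$ and $c\prec b$.
\end{lem}

\begin{proof}
Suppose that there are. After applying an automorphism over $C$, the relation $b\prec c$ is witnessed by $K_{(-1,1)}$. So $b\models\pi^1_{\pt{-1}}$ and $c\models\pi^4_{\pt1}$.

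Put $e=b^2_{\pt{-1/2}}$ and $e'=b^3_{\pt{1/2}}$. As $2\to3$, the formula $\rho(x,e)\wedge\rho'(e',x')$ implies $x\preceq e\preceq e'\preceq x'$. By compactness, $x'\prec x$ implies a formula $\delta(x,x')$ over $C$ such that
\begin{equation}\label{eq:inc}
\delta(x,x')\wedge\rho(x,e)\wedge\rho'(e',x')\quad\text{is inconsistent.}
\end{equation}

Let $\chi(x')$ be a finite conjunction from $\pi^4_{\pt1}$ whose indices in direction $0$ exceed $\frac12$. Such formulas together imply $\pi^4_{\pt1}$. The formula
\[
\theta(x)=\rho(x,b^2_{\pt2})\wedge\exists x'\bigl(\delta(x,x')\wedge\rho'(b^3_{\pt{-2}},x')\wedge\chi(x')\bigr)
\]
holds of $b$ and is clear of $(1,\pt{-1})$. Its indices in $H_0=(-1,\infty)$ all exceed $\frac12$. Apply Lemma \ref{lem:move} to the identity and a map which sends these indices into $(-1,0)$ and sends $2$ to $-\frac12$. It follows that $\theta(x)\wedge\rho(x,e)$ is consistent. As $\chi$ was arbitrary, the formula
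\[
\theta'(x')=\rho'(b^3_{\pt{-2}},x')\wedge\exists x\bigl(\delta(x,x')\wedge\rho(x,e)\bigr)
\]
is consistent with $\pi^4_{\pt1}$. It is clear of $(4,\pt1)$, and its indices in $H_0=(-\infty,1)$ are at most $-\frac12$. Apply Lemma \ref{lem:move} to the identity and a map which sends these indices into $(0,1)$ and sends $-2$ to $\frac12$. It follows that $\theta'(x')\wedge\rho'(e',x')$ is consistent, contradicting \eqref{eq:inc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
First, $\prec$ is asymmetric on $P_1$. Suppose that $b\prec b'$, both realizing $P_1$. An automorphism over $C$ which sends $K_{(-1,1)}$ to a witness sends $b^4_{\pt0}$ to some $c\models P_4$ with $b\prec c\prec b'$. If also $b'\prec b$, then $b'\prec c$ or $c\prec b$ by cotransitivity. Either case contradicts Lemma \ref{lem:bip}.

By compactness there are a finite $C_0$ with $B\subseteq C_0\subseteq C$, and a $C_0$-definable set $D$ containing the realizations of $P_1$, such that $\prec_{C_0}$ is asymmetric on $D$. So it is a linear quasi-order on $D$. It remains to transfer this order to the sort of $I$.

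For any tuple $\bar y$ let $D_{\bar y}=\{x\in D\mid\varphi(x,\bar y)\}$. Put $\bar y\lhd\bar y'$ if there is $x'\in D_{\bar y'}$ such that $x\prec_{C_0}x'$ for all $x\in D_{\bar y}$. This relation is type-definable over $C_0$, and it is asymmetric. To see that it is cotransitive, let $x'$ witness $\bar y\lhd\bar y'$ and let $\bar y''$ be arbitrary. Either $x'$ witnesses $\bar y''\lhd\bar y'$, or some $x''\in D_{\bar y''}$ has $x''\not\prec_{C_0}x'$. In the second case $x''$ witnesses $\bar y\lhd\bar y''$, by cotransitivity of $\prec_{C_0}$.

Let $\bar s<v<\bar t$ in $(-1,1)$. Then $b^1_{\pt v}$ witnesses $k_{\bar s}\lhd k_{\bar t}$: the part of $K$ between $\bar s$ and $v$ shows that $x\prec_{C_0}b^1_{\pt v}$ for every $x\in D_{k_{\bar s}}$. Write $\bar s=(s_1,\dots,s_n)$ and $\bar t=(t_1,\dots,t_n)$, and pass from $\bar s$ to $\bar t$ one coordinate at a time, starting with the last. By cotransitivity one of these steps is $\lhd$-increasing. So for some $m$, the linear quasi-order
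\[
y\lhd'y'\iff(k_{s_1},\dots,k_{s_{m-1}},y,k_{t_{m+1}},\dots,k_{t_n})\lhd(k_{s_1},\dots,k_{s_{m-1}},y',k_{t_{m+1}},\dots,k_{t_n})
\]
satisfies $k_{s_m}\lhd'k_{t_m}$. Let $H$ be the part of $(-1,1)$ between $s_{m-1}$ and $t_{m+1}$, ignoring a bound that does not exist. Then $K_H$ is indiscernible over the finitely many parameters of $\lhd'$, and is therefore $\lhd'$-increasing. As $K_H$ is a copy of $I$, the sequence $I$ is linearly ordered.
\end{proof}

\section{On simplicity and distality}\label{sec:cons}

We first identify the shuffleable sequences at the two ends of NTP$_2$.

\begin{prop}\label{prop:ends}
Suppose that $T$ is NTP$_2$.
\begin{enumerate}
\item $T$ is simple iff every indiscernible sequence is shuffleable.
\item If $T$ is NIP, then an indiscernible sequence is shuffleable iff it is totally indiscernible, and otherwise it is linearly ordered.
\end{enumerate}
\end{prop}

\begin{proof}
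(1) If $Q$ witnesses SOP$_3$, then $(Q(y,x),Q(x,y))$ is a ladder on an indiscernible $Q$-increasing sequence. By Fact \ref{fact:sop3} and Proposition \ref{prop:easy}(3), a non-simple $T$ has a sequence which is not shuffleable.

Conversely, suppose that some sequence has a ladder $(U,L)$. Take $\bar s_i<t_i<\bar s_{i+1}$ for $i<\omega$, and $b_i$ at position $t_i$. The pairs $(b_i,a_{\bar s_i})$ are increasing for the relation on pairs $(b,\bar c),(b',\bar c')$ given by
\[
L(b,\bar c')\wedge U(b',\bar c)\wedge\neg\exists x\,(L(x,\bar c)\wedge U(x,\bar c')).
\]
This relation has no $3$-cycle, as in \cite[Section 2]{Che26}: a cycle through $(b_0,\bar c_0),(b_1,\bar c_1),(b_2,\bar c_2)$ would give $L(b_0,\bar c_1)\wedge U(b_0,\bar c_2)$, against its second edge. So $T$ has SOP$_3$ and is not simple. Now use Proposition \ref{prop:easy}(2).

(2) Totally indiscernible sequences are clearly shuffleable. If $I$ is not totally indiscernible, then Shelah's argument gives a chain on it, as follows. After restricting to an interval and naming finitely many elements outside it, some $\varphi$ satisfies $\varphi(a_s,a_t)\iff s<t$ for $s\neq t$. So every pattern $\neg\varphi,\dots,\neg\varphi,\varphi,\dots,\varphi$ along $I$ is consistent, while by NIP some alternating pattern is not. Hence some consistent pattern becomes inconsistent when an adjacent pair $\neg\varphi,\varphi$ is exchanged. If $\chi$ is the rest of that pattern, then $\chi\wedge\varphi$ is a chain on an interval of $I$. Apply Theorem \ref{thm:order} and Proposition \ref{prop:easy}(3).
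\end{proof}

Part (2) recovers the existence of the linear orders of \cite{SimLin}. For strong theories we get the following.

\begin{cor}
A strong theory is either simple or has a linear quasi-order with an infinite chain which is type-definable over a finite set, and not both. In particular, an $\omega$-categorical strong theory is simple or interprets an infinite linear order.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:main} with Proposition \ref{prop:ends}(1). For ``not both'', extract an increasing indiscernible sequence from the chain. In an $\omega$-categorical theory, a relation which is type-definable over a finite set is definable.
\end{proof}

In the same way, Theorem \ref{thm:order} gives such an order in every NTP$_2$ theory with the strict order property.

We turn to distality. In \cite[Section 3.2]{KS}, an NTP$_2$ theory is called \emph{NTP$_2$-distal} if for every indiscernible sequence $I$ indexed by $[0,1]$, every extension of its average measure over $I$ gives measure zero to all formulas which divide over $I$. It is proved there that $T$ is distal iff it is NIP and NTP$_2$-distal, and that both the ordered random graph and the random tournament are NTP$_2$-distal. The reason for the last example is that it has no non-constant indiscernible sets. Proposition \ref{prop:ends} shows that shuffleable sequences are the ones to forbid.

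\begin{defn}
The theory $T$ is \emph{order-distal} if it is NTP$_2$-distal and every shuffleable indiscernible sequence is constant.
\end{defn}

\begin{cor}
\begin{enumerate}
\item No simple theory is order-distal.
\item $T$ is distal iff it is NIP and order-distal.
\item A strong theory is order-distal iff it is NTP$_2$-distal and every non-constant indiscernible sequence in it is linearly ordered.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Proposition \ref{prop:ends}(1), and (3) from Theorem \ref{thm:main}. For (2), use Proposition \ref{prop:ends}(2) and the result of \cite{KS} just quoted. It only remains to note that a distal theory has no non-constant totally indiscernible sequence $I_1+a+I_2$: the sequence $I_1+I_2$ would be indiscernible over $a$, while $I_1+a+I_2$ is not.
\end{proof}

\begin{example}
The ordered random graph is order-distal, since a non-constant indiscernible sequence has a strictly monotone coordinate. The random tournament is not.
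\end{example}

We close with three questions. By Theorem \ref{thm:order}, the first asks whether every sequence with a ladder has a chain.

\begin{question}
Does Theorem \ref{thm:main} hold in all NTP$_2$ theories, or at least in the $\omega$-categorical ones?
\end{question}

\begin{question}
Under which assumptions can the order in Theorem \ref{thm:order} be chosen definable?
\end{question}

\begin{question}
Suppose that $T$ is strong and $p$ is a type over a model $M$. Is $p$ generically simple in the sense of \cite{SimAm} iff, after naming $M$, no Morley sequence of $p$ is linearly ordered?
\end{question}

\end{document}
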